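# Dirac neutrinos and dark matter without a mediator hierarchy in left-right symmetric models

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the left-right symmetric model of Okawa, Omura and Wu, in which singlet fermions and inert scalar doublets generate charged lepton masses at one loop and Dirac neutrino masses at three loops. The model was found to need a strong mass hierarchy among these mediators, and was compared only with the normal ordering. We calculate the complete three-loop mass at leading order in $v_L/v_R$ and trace the hierarchy to a choice of signs. When the loops contribute with both signs, closed-form Yukawa couplings reproduce any lepton masses and any mixing matrix, with no hierarchy and with fewer fields. Two scalar flavors and three singlets are sufficient. With one scalar flavor, four singlets are sufficient and three are not. In a benchmark valid for both orderings, the singlets are degenerate, the $SU(2)_R$ scalars lie within a factor of three in mass, and the Yukawa couplings are below 2. The solution holds at large $v_R$, where the recent bound on dark radiation can be satisfied and an inert doublet can account for all of the dark matter.

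## 1 Introduction

Parity offers an explanation of why the strong interaction conserves $CP$. The QCD vacuum angle is odd under parity, so it can be made to vanish at tree level when parity is broken only spontaneously or softly [1, 2]. A simple realization extends the Standard Model (SM) gauge group to $SU(3)_c\times SU(2)_L\times SU(2)_R\times U(1)_{B-L}$, with one Higgs doublet for each $SU(2)$ factor.

These left-right (LR) symmetric models admit small and calculable Dirac neutrino masses. If the charged fermions become massive by mixing with vectorlike partners, the neutrino masses arise at two loops [3]. Ref. [4] parametrized the resulting flavor structure. Ref. [5] evaluated the loop integrals and found numerical fits for the normal ordering (NO) and the inverted ordering (IO). The main obstacle is that the neutrino and charged lepton mass matrices tend to be proportional. The fits of Ref. [5] break this alignment with vectorlike lepton masses that differ by factors of $10^3$ to $10^5$.

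Radiative Dirac masses in LR models have also been connected to dark matter (DM) [6, 7]. In particular, Ref. [7] obtained a one-loop electron mass and three-loop neutrino masses from a dark gauge sector. More recently, Okawa, Omura and Wu [8] generated all lepton masses from $N_f$ singlet fermions and $N_s$ flavors of inert scalar doublets. They took $N_s=N_f=3$ and concluded that the data require some of these particles to be far lighter than the rest. Their benchmarks span three to four orders of magnitude in mass and approximately reproduce the NO mass matrix, while the IO was set aside. The benchmarks also have thermal right-handed neutrinos, which the bound $\Delta N_{\rm eff}<0.107$ [9] now excludes.

In this paper, we show that the same Lagrangian needs no such hierarchy. We first obtain the full three-loop neutrino mass. We use it to prove that a hierarchy is unavoidable if all mediators contribute with one sign and their mass matrices are aligned. We then drop the sign assumption and solve the fitting problem in closed form, for either ordering, any lightest neutrino mass and any $CP$ phase. The solutions have $(N_s,N_f)=(2,3)$ or $(1,4)$, and the latter is minimal for $N_s=1$.

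The mass matrices are given in Sec. 2 and fitted in Sec. 3. Sec. 4 treats the cosmological bound and Sec. 5 the DM candidate. We conclude in Sec. 6. The three-loop calculation is presented in Appendix A.

## 2 Fermion mass generation in left-right symmetric models

We use the model of Ref. [8], whose fields are listed in Table 1. Parity exchanges the labels $L$ and $R$ and takes $S\to S^\dagger$. It is broken softly by scalar mass terms. A global lepton number, carried by $L_{L,R}$ and $n_{L,R}$, forbids Majorana masses. The neutral components of $H_L$ and $H_R$ have vacuum expectation values $v_L\simeq174$ GeV and $v_R\gg v_L$, and $S$ also condenses.

| Field | Spin | Gauge charges | $Z_4^L\times Z_4^R$ |
|---|---|---|---|
| $Q_L^i$ | 1/2 | $(3,2,1,1/3)$ | $(0,0)$ |
| $U_L^i$ | 1/2 | $(3,1,1,4/3)$ | $(0,1)$ |
| $D_L^i$ | 1/2 | $(3,1,1,-2/3)$ | $(0,3)$ |
| $L_L^i$ | 1/2 | $(1,2,1,-1)$ | $(1,0)$ |
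| $n_L^a$ | 1/2 | $(1,1,1,0)$ | $(0,0)$ |
| $H_L$ | 0 | $(1,2,1,1)$ | $(1,0)$ |
| $\tilde L_L^\alpha$ | 0 | $(1,2,1,-1)$ | $(1,0)$ |
| $S$ | 0 | $(1,1,1,0)$ | $(3,1)$ |

**Table 1.** Field content, with $a=1,\dots,N_f$ and $\alpha=1,\dots,N_s$. Every field except $S$ has a parity partner with $L\leftrightarrow R$.

We work at the first nonvanishing loop order for each mass matrix, and at first order in $v_L$. Momenta are Euclidean, with $\int_k=\int d^4k/(2\pi)^4$ and $D_X(k)=(k^2+X)^{-1}$.

### 2.1 Quarks

With $\tau=i\sigma^2$, the quark couplings are

$$
\begin{aligned}
-\mathcal L_q={}&\bar Q_L\tau H_L^*y^UU_R+\bar Q_R\tau H_R^*y^UU_L+\bar Q_LH_Ly^DD_R+\bar Q_RH_Ry^DD_L\\
&+\bar U_Lm^UU_R+\bar D_Lm^DD_R+{\rm h.c.},
\end{aligned}\tag{2.1}
$$

where $m^{U,D}$ are proportional to $\langle S\rangle$. A quark loop mixes the charged Goldstone bosons of $H_L$ and $H_R$. In Landau gauge, the mixed propagator is $\langle G_L^+G_R^-\rangle=v_Lv_R\Pi(q)$, with

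$$
\Pi(q)=\frac{6}{q^2}\int_p{\rm Tr}\big[W_U^\dagger(p)W_D(p+q)\big],\qquad
W=\frac1{p^2}\,y\,\big(p^2+v_R^2y^\dagger y+mm^\dagger\big)^{-1}m\,y^\dagger .\tag{2.2}
$$

As in Ref. [8], we assume that one up-type and one down-type flavor dominate. We denote their Yukawa couplings by $y_U,y_D$, their heavy squared masses by $A,B$, and the CKM element between them by $V$. Then

$$
\Pi(q)=\frac{C}{q^2}\int_p\frac{D_A(p)\,D_B(p+q)}{p^2\,(p+q)^2},\qquad C=6|V|^2y_U^2y_D^2\,m^Um^D .\tag{2.3}
$$

The overall phase of $C$ is unobservable in the neutrino masses and mixing, so we take $C>0$. The neutrino mass scale is set by

$$
\epsilon\equiv\int_q\Pi(q)=\frac{C\,J(A,B)}{(16\pi^2)^2},\qquad
J(A,B)=\frac1A\left[\frac{\pi^2}{6}-{\rm Li}_2\Big(1-\frac AB\Big)\right]+(A\leftrightarrow B).\tag{2.4}
$$

The same quark integral occurs in the two-loop model of Refs. [3, 5].

For numerical examples we take $m^U=m^D=M_Q\,{\rm diag}(1,0,0)$ with $M_Q\gg v_R$. We choose $y^U$ diagonal, and $y^D$ equal to the CKM matrix times a diagonal matrix. The first generation then has seesaw masses $m_{u,d}=y_{U,D}^2v_Lv_R/M_Q$. The other quarks have masses $y_qv_L$ and partners at $y_qv_R$. Since $J(A,A)=\pi^2/(3A)$,

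$$
\epsilon=\frac{|V_{ud}|^2}{128\pi^2}\,\frac{m_um_d}{v_L^2}\,\frac{M_Q^2}{v_R^2}\simeq1\times10^{-10}\left(\frac{M_Q}{60\,v_R}\right)^2 .\tag{2.5}
$$

Here we used $m_u\approx0.7$ MeV and $m_d\approx1.5$ MeV, appropriate near $10^9$ GeV [10].

### 2.2 Charged leptons

The leptons couple to the mediators through

$$
-\mathcal L_\ell=M_a\,\bar n_L^an_R^a+\lambda^a_{i\alpha}\big(\bar L_L^i\tilde L_L^\alpha n_R^a+\bar L_R^i\tilde L_R^\alpha n_L^a\big)+{\rm h.c.}\tag{2.6}
$$

Parity makes $M_a$ real, but does not fix its sign. We define $a_X=H_X^\dagger\tilde L_X$ and $b_X=(\tau H_X^*)^\dagger\tilde L_X$ for $X=L,R$. The relevant potential is

$$
V=\sum_{X}\Big[\tilde L_X^\dagger m_X^2\tilde L_X+a_X^\dagger\lambda^ea_X+b_X^\dagger\lambda^\nu b_X+{\rm Re}\,(b_X^T\lambda^sb_X)\Big]+\big(a_L^\dagger\kappa\,a_R+{\rm h.c.}\big).\tag{2.7}
$$

The charged and neutral components of $\tilde L_R=(\tilde N_R,\tilde E_R)^T$ have squared mass matrices

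$$
E=m_R^2+\lambda^ev_R^2,\qquad N=m_R^2+\lambda^\nu v_R^2 .\tag{2.8}
$$

We set $\lambda^s=0$ for now. The one-loop charged lepton mass matrix is [8]

$$
M_e=v_Lv_R\sum_aM_a\int_kD_{M_a^2}(k)\;\lambda^a\,D_{m_L^2}(k)\,\kappa\,D_E(k)\,\lambda^{a\dagger}.\tag{2.9}
$$

### 2.3 Neutrinos

We show in Appendix A that the sum of all three-loop diagrams is

$$
M_\nu=v_Lv_R\sum_aM_a\int_q\Pi(q)\int_kD_{M_a^2}(k)\;\lambda^a\,D_{m_L^2}(k)\,\kappa\,\Big[1-D_E(k+q)(E-N)\Big]D_N(k)\,\lambda^{a\dagger}.\tag{2.10}
$$

The result does not depend on the gauge couplings. The first term in the bracket is the effective neutral scalar mixing estimated in Ref. [8]. The second term is of the same order in $v_L/v_R$, and is small only if $|E-N|$ is small compared with the scale of the quark loop.

From now on we take all matrices in Eq. (2.7) real and diagonal. For $N_s=1$ this is no restriction. Each pair $r=(a,\alpha)$, which we call a channel, then contributes a rank-one matrix:

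$$
M_e=\sum_r\mu_r\,\lambda_r\lambda_r^\dagger,\qquad M_\nu=\sum_r\rho_r\,\mu_r\,\lambda_r\lambda_r^\dagger,\qquad(\lambda_r)_i=\lambda^a_{i\alpha}.\tag{2.11}
$$

The weight of a channel is

$$
\mu_r=\frac{\kappa_\alpha M_av_Lv_R}{16\pi^2}F(M_a^2,m_{L\alpha}^2,E_\alpha),\qquad F(x,y,z)=16\pi^2\int_kD_xD_yD_z>0,\tag{2.12}
$$

so $\mu_r$ has the sign of $\kappa_\alpha M_a$. The number $\rho_r$ is the ratio of the three-loop and one-loop integrals. It has three properties, which are proved in Appendix A.3.

1. If $E_\alpha=N_\alpha$, then $\rho_r=\epsilon$. Otherwise $\rho_r$ lies strictly between $\epsilon$ and $\epsilon E_\alpha/N_\alpha$.
2. If $E_\alpha\ne N_\alpha$, then $\rho_r$ is a nonconstant analytic function of $M_a^2$.
3. For heavy quark partners, $\rho_r$ has the simple form

$$
\rho_r=\epsilon\,\frac{F(M_a^2,m_{L\alpha}^2,N_\alpha)}{F(M_a^2,m_{L\alpha}^2,E_\alpha)}\,(1+\delta_r),\qquad|\delta_r|\le\frac{|E_\alpha-N_\alpha|\,J(A,E_\alpha)}{B\,J(A,B)} .\tag{2.13}
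$$

For $\lambda^s\neq0$, $\rho_r$ is the average of its values at $N_\alpha\pm\lambda^s_\alpha v_R^2$. The results below continue to hold if both of these masses obey the conditions stated for $N_\alpha$.

## 3 Fitting lepton masses and mixing

The data are encoded in two matrices,

$$
\hat m={\rm diag}(m_e,m_\mu,m_\tau),\qquad\mathcal M=U\,{\rm diag}(m_1,m_2,m_3)\,U^\dagger,\tag{3.1}
$$

where $U$ is the PMNS matrix. A fit is exact if $M_e=\hat m$ and $M_\nu=\pm\mathcal M$, because the sign can be absorbed into $\nu_R$.

Let $0\le t_1\le t_2\le t_3$ be the eigenvalues of $\hat m^{-1/2}\mathcal M\hat m^{-1/2}$, and let $o_k$ be orthonormal eigenvectors. With $w_k=\hat m^{1/2}o_k$, we have

$$
\hat m=\sum_kw_kw_k^\dagger,\qquad\mathcal M=\sum_kt_k\,w_kw_k^\dagger .\tag{3.2}
$$

This standard decomposition lets us solve for the couplings, in the spirit of Refs. [4, 11].

The formulas below accept arbitrary inputs, including running masses at the scale $v_R$. For illustration we use the low-energy central values [12] adopted in Ref. [8]:

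- $s_{12}^2=0.307$, $s_{13}^2=0.0219$ and $\delta_{CP}=1.19\pi$;
- $\Delta m^2_{21}=7.53\times10^{-5}\,{\rm eV}^2$;
- $s_{23}^2=0.558$ and $\Delta m_{32}^2=2.455\times10^{-3}\,{\rm eV}^2$ for the NO;
- $s_{23}^2=0.553$ and $\Delta m_{32}^2=-2.529\times10^{-3}\,{\rm eV}^2$ for the IO.

### 3.1 Origin of the mass hierarchy

Suppose first that all $\mu_r$ have the same sign, which we take positive. Both matrices in Eq. (2.11) are then positive definite. In the charged lepton mass basis they equal $\hat m$ and $\mathcal M$, and

$$
\rho_{\min}\,\hat m\le\mathcal M\le\rho_{\max}\,\hat m .\tag{3.3}
$$

The right inequality gives $\rho_{\max}\ge\mathcal M_{ee}/m_e$. Inverting the left one gives $1/\rho_{\min}\ge m_\tau(\mathcal M^{-1})_{\tau\tau}$. We multiply the two and apply the Cauchy–Schwarz inequality to $\sum_j|U_{ej}|^2m_j$ and $\sum_j|U_{\tau j}|^2/m_j$. The neutrino masses drop out:

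$$
\frac{\rho_{\max}}{\rho_{\min}}\ge\frac{m_\tau}{m_e}\Big(\sum_j|U_{ej}U_{\tau j}|\Big)^2\simeq2.3\times10^3 .\tag{3.4}
$$

This holds for either ordering and any number of fields.

Let $h$ be the ratio of the largest to the smallest mass among the components of $\tilde L_R$. If the charged scalars are degenerate, property 1 gives $\rho_{\max}/\rho_{\min}\le h^2$, so $h\gtrsim48$. The light $h_R$ scenario of Ref. [8] with universal $\kappa$ is of this type, and Eq. (3.4) explains why it needs light states. Nothing in the model, however, requires the $\mu_r$ to share a sign.

### 3.2 Two-flavor scenario

We take $N_s=2$ and $N_f=3$, and impose only

$$
M_a>0,\qquad\kappa_1<0<\kappa_2,\qquad N_1<E_1,\qquad N_2\ge E_2 .\tag{3.5}
$$

The masses are otherwise arbitrary, and may be as close to each other as we like. Eq. (2.12) gives $\mu_{a1}<0<\mu_{a2}$. Property 1 gives $\rho_{a1}>\epsilon\ge\rho_{a2}>0$, so $\Delta\rho_a=\rho_{a1}-\rho_{a2}$ is positive. We now choose

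$$
\boxed{\;\lambda^a_{i1}=(w_a)_i\sqrt{\frac{t_a+\rho_{a2}}{|\mu_{a1}|\,\Delta\rho_a}},\qquad
\lambda^a_{i2}=(w_a)_i\sqrt{\frac{t_a+\rho_{a1}}{\mu_{a2}\,\Delta\rho_a}}\;}\tag{3.6}
$$

Substitution into Eq. (2.11) yields

$$
\begin{aligned}
M_e&=\sum_a\frac{(t_a+\rho_{a1})-(t_a+\rho_{a2})}{\Delta\rho_a}\,w_aw_a^\dagger=\hat m,\\
M_\nu&=\sum_a\frac{\rho_{a2}(t_a+\rho_{a1})-\rho_{a1}(t_a+\rho_{a2})}{\Delta\rho_a}\,w_aw_a^\dagger=-\mathcal M .
\end{aligned}\tag{3.7}
$$

This is our main result. **For every spectrum obeying Eq. (3.5), the couplings (3.6) reproduce any charged lepton masses, neutrino masses and PMNS matrix.** The IO and a massless neutrino are included. The $\rho_r$ here are the full three-loop ratios, so the approximation in Eq. (2.13) is not needed.

It remains to check the size of the couplings. For degenerate singlets we can drop the index $a$ on $\mu$ and $\rho$, and Eq. (3.2) gives

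$$
\sum_a|\lambda^a_{i1}|^2=\frac{\mathcal M_{ii}+\rho_2\hat m_{ii}}{|\mu_1|\,\Delta\rho},\qquad
\sum_a|\lambda^a_{i2}|^2=\frac{\mathcal M_{ii}+\rho_1\hat m_{ii}}{\mu_2\,\Delta\rho}.\tag{3.8}
$$

The couplings grow as $\Delta\rho^{-1/2}$, so perturbativity calls for an order-one splitting between charged and neutral scalars. As a benchmark we take $\epsilon=10^{-10}$, $m_{L\alpha}\ll v_R$ and

$$
M_a=v_R,\quad m_{R\alpha}^2=\tfrac14v_R^2,\quad\lambda^e_{1,2}=\kappa_2=-\kappa_1=\tfrac34,\quad\lambda^\nu_1=0,\quad\lambda^\nu_2=\tfrac74 .\tag{3.9}
$$

Since $\lambda^e_\alpha\ge|\kappa_\alpha|$, $\lambda^\nu_\alpha\ge0$ and $m_X^2>0$, the potential (2.7) is nonnegative. The vacuum with $\langle\tilde L_{L,R}\rangle=0$ is thus its global minimum at tree level.

The singlets and the charged $SU(2)_R$ scalars all have mass $v_R$. The two neutral scalars have masses $v_R/2$ and $\sqrt2\,v_R$. Using $F(x,0,z)=\log(z/x)/(z-x)$, we find

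$$
|\mu_1|=\mu_2=0.826\ {\rm GeV},\qquad\rho_1=\tfrac83\,\epsilon\log2,\qquad\rho_2=\epsilon\log2 .\tag{3.10}
$$

For the quark sector of Eq. (2.5), the error bound in Eq. (2.13) is below $0.5\%$.

Table 2 shows the resulting couplings, all of which are below 2. Because $\mathcal M_{ii}$ cannot exceed the largest neutrino mass $m_{\max}$, they stay below 2.2 for any mixing matrix and any $m_{\max}\le0.1$ eV.

| | Ordering | $i=e$ | $i=\mu$ | $i=\tau$ |
|---|---|---|---|---|
| $\mathcal M_{ii}$ [meV] | NO | 3.7 | 30.6 | 24.6 |
| | IO | 48.7 | 23.0 | 28.1 |
| $(\sum_a\lvert\lambda^a_{i1}\rvert^2)^{1/2}$ | NO | 0.20 | 0.63 | 1.24 |
| | IO | 0.71 | 0.56 | 1.26 |
| $(\sum_a\lvert\lambda^a_{i2}\rvert^2)^{1/2}$ | NO | 0.20 | 0.72 | 1.92 |
| | IO | 0.71 | 0.67 | 1.93 |

**Table 2.** Couplings for the benchmark (3.9) with a massless lightest neutrino. The eigenvalues $(t_1,t_2,t_3)$ are $(0,\,2.7,\,73)\times10^{-10}$ for the NO and $(0,\,2.3,\,950)\times10^{-10}$ for the IO.

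The near equality of the two electron couplings has a simple meaning. In the basis $(\tilde L^1\pm\tilde L^2)/\sqrt2$, the matrix $\kappa$ is off-diagonal. A charged lepton mass is then the product of the couplings to the two new scalars, and for $t_a\gg\rho_1$ these couplings are in the ratio $\Delta\rho/4t_a$. The electron is light because one Yukawa coupling is small, as in the SM. The neutrino mass does not need this small coupling, because $N$ mixes the two scalars.

### 3.3 One-flavor scenario

We next ask how many singlets are needed when $N_s=1$. For $N_f\le2$, Eq. (2.11) leaves a charged lepton massless.

For $N_f=3$, the couplings form an invertible matrix, so the $\rho_a$ are the eigenvalues of $M_e^{-1}M_\nu$. This holds whatever the signs of the $M_a$. A massless neutrino is then impossible, since $\rho_a>0$.

A hierarchy is also unavoidable for the IO with $m_3\le15$ meV. For any signs of the mass eigenvalues,

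$$
|(M_\nu)_{ee}|\ge|U_{e1}|^2m_1-|U_{e2}|^2m_2-|U_{e3}|^2m_3>18.1\ {\rm meV}.
$$

The trace and the determinant therefore obey

$$
\begin{aligned}
\sum_a\rho_a&\ge\frac{|(M_\nu)_{ee}|}{m_e}-\frac{m_{\max}}{m_\mu}-\frac{m_{\max}}{m_\tau}>3.48\times10^{-8},\\
\prod_a\rho_a&=\frac{m_1m_2m_3}{m_em_\mu m_\tau}<4.3\times10^{-28}.
\end{aligned}\tag{3.11}
$$

Let $R=\rho_{\max}/\rho_{\min}$. The ratio $(\sum\rho_a)^3/\prod\rho_a$ is convex in the logarithm of the middle value, and comparing the endpoints shows that it is at most $(R+2)^3/R$. Hence $R>300$, and property 1 gives $h>17$.

For $N_f=4$ this obstruction disappears. Fix any $E\ne N$ and any $M_4$ with $\kappa M_4>0$, and adjust the quark parameters so that $\rho_4=t_2$. Assume first that $t_1<t_2<t_3$. By property 2, every neighborhood of $|M_4|$ contains three masses for which

$$
t_1<\rho_1<\rho_2<\rho_3<t_3 .\tag{3.12}
$$

We use a partial fraction method familiar from inverse eigenvalue problems [13]. Define $P(x)=(x-t_1)(x-t_3)$ and $Q(x)=\prod_{a=1}^3(x-\rho_a)$. Then

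$$
\frac{P(x)}{Q(x)}=\sum_{a=1}^3\frac{c_a}{\rho_a-x},\qquad c_a=-\frac{P(\rho_a)}{Q'(\rho_a)} .\tag{3.13}
$$

The signs of $c_{1,2,3}$ are $(+,-,+)$. The numbers $d_k=P'(t_k)/Q(t_k)$ are positive for $k=1,3$. Evaluating Eq. (3.13) and its derivative at the zeros of $P$ gives, for $k,l\in\{1,3\}$,

$$
\sum_a\frac{c_a}{(\rho_a-t_k)(\rho_a-t_l)}=d_k\delta_{kl},\qquad
\sum_a\frac{c_a\,\rho_a}{(\rho_a-t_k)(\rho_a-t_l)}=t_kd_k\delta_{kl}.\tag{3.14}
$$

We give $\kappa M_a$ the sign of $c_a$ and choose

$$
\lambda^a=\sqrt{\frac{c_a}{\mu_a}}\sum_{k=1,3}\frac{w_k}{\sqrt{d_k}\,(\rho_a-t_k)}\quad(a=1,2,3),\qquad\lambda^4=\frac{w_2}{\sqrt{\mu_4}} .\tag{3.15}
$$

Eqs. (3.2) and (3.14) then give $M_e=\hat m$ and $M_\nu=\mathcal M$.

If several $t_k$ coincide, we assign one singlet with $\rho=t_2$ to each of them. A remaining direction is fitted by two singlets with different $\rho$, whose weights and signs follow from two linear equations as in Eq. (3.7). **Four singlets thus fit all data without a hierarchy, and three do not.**

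The couplings are larger than in Sec. 3.2. For $t_1=0$, the bounds $|w_1|^2\le m_\tau$ and $t_3|w_3|^2\le m_{\max}$ give, for $a\le3$,

$$
|\lambda^a|\le\frac{\sqrt{m_\tau\rho_1\rho_2\rho_3/\rho_a}+\sqrt{m_{\max}\rho_a}}{\sqrt{|\mu_aQ'(\rho_a)|}} .\tag{3.16}
$$

As an example, take $E=100N=v_R^2$, $\kappa=\lambda^e=0.99$, $m_L\ll\sqrt N$ and $M_a^2/E=(1,\,0.1,\,0.01,\,0.1)$. Then $\rho_{1,2,3}\simeq(0.465,\,1,\,2.15)\,t_2$. All couplings are about 2.5 or smaller for both orderings, with the heavy mediator masses spanning one decade.

## 4 Cosmological bound from right-handed neutrinos

Three right-handed neutrinos that decouple from the plasma at a temperature $T_D$ contribute

$$
\Delta N_{\rm eff}\simeq0.14\left(\frac{106.75}{g_{*s}(T_D)}\right)^{4/3},\qquad T_D\approx0.6\ {\rm GeV}\left(\frac{v_R}{23\ {\rm TeV}}\right)^{4/3}.\tag{4.1}
$$

We took the normalization of $T_D$ from Ref. [8] and neglected the change of $g_*$ in its scaling. The benchmarks of Ref. [8] have $v_R=25$ TeV, and so give $\Delta N_{\rm eff}>0.2$ in a standard thermal history. This exceeds the current 95% C.L. limit of 0.107 [9]. In the light $h_R$ scenario the right-handed neutrinos have to be thermal, because DM annihilates into them.

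Our solutions are free of this problem. The fit depends on the heavy masses only through their ratios to $v_R$, and the DM production of Sec. 5 does not involve $\nu_R$. We can therefore take $v_R=10^9$ GeV, for which $T_D\sim10^6$ GeV. If the universe reheats into SM particles at $T_{\rm RH}\sim1$ TeV, the right-handed neutrinos never thermalize, and

$$
\Delta N_{\rm eff}\sim0.14\,(T_{\rm RH}/T_D)^3\ll10^{-6}.\tag{4.2}
$$

The lightest quark partner has a mass $y_sv_R\gtrsim100$ TeV and is not produced.

The high scale also removes the need for a flavor ansatz. Lepton dipole operators have dimension six and are suppressed by $v_R^{-2}$. Even with a coefficient as large as $e\,m_\tau/v_R^2$, dimensional analysis gives ${\rm Br}(\mu\to e\gamma)\lesssim10^{-22}$ and $|d_e|\lesssim10^{-31}\,e\,$cm, well below the present limits.

## 5 Dark matter physics

The fields $n$ and $\tilde L_{L,R}$ are odd under an accidental $Z_2$ symmetry [8]. The fits of Sec. 3 hold for any $m_{L\alpha}$, so we place $\tilde L_L^1$ near the TeV scale. For $N_s=2$ we take $T_{\rm RH}\ll m_{L2}\ll v_R$.

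Integrating out $\tilde E_R^1$ at tree level leaves the inert doublet model [14]. Its three Higgs portal couplings, in the usual notation, are

$$
\lambda_3=\lambda^e_1-\frac{\kappa_1^2v_R^2}{E_1},\qquad\lambda_4=\lambda^\nu_1-\lambda_3,\qquad\lambda_5=\lambda^s_1 .\tag{5.1}
$$

For small $\lambda_5$, parity relates the mass splitting of the light doublet to that of the heavy one:

$$
m_{\pm}^2-m_{\rm DM}^2=v_L^2\left[\frac{E_1-N_1}{v_R^2}-\frac{\kappa_1^2v_R^2}{E_1}\right].\tag{5.2}
$$

At tree level, a neutral DM particle therefore requires $N_1<E_1$. This is the inequality that misaligns the lepton mass matrices in Eq. (3.5).

Conversely, any $\lambda_3$ and $\lambda_4<0$ with small $\lambda_5$ can be obtained from Eq. (5.1), and Eq. (3.6) then supplies the Yukawa couplings. We can thus use published results for the inert doublet model.

### 5.1 Relic abundance

Ref. [15] finds that DM masses between 0.5 and 1.5 TeV give the observed abundance when the charged state is heavier by several GeV. One such point has $m_{\rm DM}=1080$ GeV and a splitting of 8.17 GeV, which corresponds to $\lambda_3\simeq-\lambda_4\simeq0.585$. Neglecting running, we reach it from Eq. (3.9) by changing $\lambda^e_1$ to 1.03.

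The unmodified benchmark has $\lambda_3=-\lambda_4=3/16$. For heavy doublets and small $\lambda_5$, the effective annihilation cross section scales as [14]

$$
\langle\sigma v\rangle_{\rm eff}\propto\frac{3g^4+6g^2g'^2+g'^4+8(\lambda_3^2+\lambda_3\lambda_4+\lambda_4^2)}{m_{\rm DM}^2}.\tag{5.3}
$$

Normalizing to the point above, we estimate that the benchmark gives the full abundance at $m_{\rm DM}\approx0.6$ TeV. Freeze-out occurs near $m_{\rm DM}/25$, well below $T_{\rm RH}$.

### 5.2 Direct detection

Tree-level $Z$ exchange is inelastic, with a threshold $|\lambda_5|v_L^2/m_{\rm DM}$. For $|\lambda_5|=10^{-3}$ the threshold is a few tens of MeV, which closes this channel both on Earth and in the Sun. Such a small $\lambda_5$ has a negligible effect on freeze-out and on Table 2.

Higgs exchange is proportional to $\lambda_3+\lambda_4-|\lambda_5|$. It can be adjusted through $\lambda_1^\nu$, and vanishes at the matching scale for $\lambda^\nu_1=|\lambda^s_1|$. Electroweak loops leave a spin-independent cross section of about $10^{-47}\,{\rm cm}^2$ at the 1080 GeV point [15].

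Ref. [15] finds that this mass region survives the LZ limit on elastic scattering and the dwarf galaxy limits. Galactic center observations exclude much of the high-mass region if the halo has an Einasto profile, and CTAO is expected to test nearly all of the rest [16].

## 6 Summary and discussion

We have calculated the three-loop Dirac neutrino mass in the LR symmetric model of Ref. [8], and have solved its lepton sector in closed form. For aligned scalar mass matrices and contributions of one sign, the loop ratios must differ by more than $2\times10^3$, which forces a mediator hierarchy. With both signs, $(N_s,N_f)=(2,3)$ and $(1,4)$ reproduce arbitrary lepton data without a hierarchy. The first choice does so with degenerate singlets and perturbative couplings for both orderings. At large $v_R$ and low reheating temperature, the model satisfies the present $\Delta N_{\rm eff}$ bound and contains inert doublet DM with the full abundance.

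The fits are exact at the first nonvanishing loop order. We have not calculated the two-loop correction to $M_e$, and no exact symmetry protects the small coupling responsible for the electron mass. Dimensional analysis gives a shift of order $10^{-2}\mathcal M_{ee}/\Delta\rho$ for the benchmark. This is comparable to $m_e$ for the NO and about ten times larger for the IO, and would have to be absorbed by readjusting that coupling.

The hierarchy we have removed is the one among the mediator flavors. Thermal DM still needs a doublet that, like the Higgs doublet, is tuned to be much lighter than $v_R$. The model accommodates the mixing angles without predicting them, and the origin of the baryon asymmetry at low reheating temperature remains open.

## A The evaluation of the three-loop neutrino mass

### A.1 The contributing diagrams

We expand about $v_L=0$ and keep $v_R$ and $\langle S\rangle$ exactly. Then $M_\nu/v_L$ is the one-particle irreducible vertex of $L_L$, $\nu_R$ and one $H_L$ at zero momentum.

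Assign a charge $+1$ to $H_L$, $L_L$, $\tilde L_L$, $u_R$ and $U_{L,R}$. Assign $-1$ to $d_R$ and $D_{L,R}$, and zero to all other fields. Modulo 4, this charge is violated only by the couplings of $W_R^\pm$ and $G_R^\pm$ to quarks, each by two units. The operator $\bar L_L\tau H_L^*\nu_R$ has charge $-2$. Every contributing diagram therefore contains a quark loop with an odd number of $W_R^\pm$ or $G_R^\pm$ legs. By hypercharge conservation, this loop has at least two $H_L$ legs.

The diagram also contains a loop of $Z_2$-odd fields, because the number of $L_L$ is conserved when $\lambda^a=0$. If we shrink these two loops to points, one-particle irreducibility requires at least one more loop.

At three loops, what remains is a single cycle. The quark loop then carries the external $H_L$, one internal $H_L$, and one $W_R$ or $G_R$. The internal $H_L$ must end on a $\kappa$ vertex, which is the only other vertex with an odd number of $H_L$ fields.

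The quark loop depends on a single momentum $q$, so its coupling to $W_R^\mu$ is proportional to $q^\mu$. In Landau gauge this contribution vanishes and $G_R$ is massless. Only $G_L$–$G_R$ exchange survives, and it contains no gauge coupling.

### A.2 The quark and scalar loops

By Eq. (2.1), $G_L^+$ and $G_R^-$ couple to

$$
O_L=\bar u_Ly^DD_R-\bar U_Ry^{U\dagger}d_L,\qquad O_R=\bar D_Ly^{D\dagger}u_R-\bar d_Ry^UU_L .\tag{A.1}
$$

In each charge sector, let $f$ denote the doublet quark and $\Psi$ the singlet. The mass matrix is

$$
\begin{pmatrix}0&yv_L\\y^\dagger v_R&m\end{pmatrix}.
$$

Inverting the kinetic operator to the required order in $v_L$ gives

$$
\begin{aligned}
\langle f_R\bar f_L\rangle&=-v_Lv_RW,& y\langle\Psi_R\bar\Psi_L\rangle y^\dagger&=p^2W^\dagger,\\
\langle f_L\bar f_R\rangle&=-v_Lv_RW^\dagger,& y\langle\Psi_L\bar\Psi_R\rangle y^\dagger&=p^2W,\\
y\langle\Psi_L\bar f_L\rangle&=i(\gamma\cdot p)\,v_LW,& y\langle\Psi_R\bar f_R\rangle&=i(\gamma\cdot p)\,v_RW^\dagger,\\
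\langle f_L\bar\Psi_L\rangle y^\dagger&=i(\gamma\cdot p)\,v_LW^\dagger,& \langle f_R\bar\Psi_R\rangle y^\dagger&=i(\gamma\cdot p)\,v_RW,
\end{aligned}\tag{A.2}
$$

with $W$ as in Eq. (2.2). There are four contractions in $\langle O_LO_R\rangle$. Including the fermion loop sign, the color factor and the spin trace, and writing $p'=p+q$, they sum to

$$
\langle O_LO_R\rangle=6v_Lv_R\int_p\big(p'^2+p^2-p\cdot p'-p\cdot p'\big)\,{\rm Tr}\big[W_D^\dagger(p')W_U(p)\big].\tag{A.3}
$$

The bracket equals $q^2$, as expected for Goldstone bosons. Attaching the two propagators $1/q^2$ and taking the conjugate gives Eq. (2.2).

The vertices on the $Z_2$-odd loop follow from Eq. (2.7):

$$
V\supset\tilde N_L^\dagger G_L^+\kappa\big(G_R^-\tilde N_R+v_R\tilde E_R\big)+\frac1{v_R}\tilde E_R^\dagger G_R^-(E-N)\tilde N_R+{\rm h.c.}\tag{A.4}
$$

The $G_R$ line can end on the quartic vertex, which gives $\kappa$. It can instead end on the last vertex, after $\tilde E_R$ has propagated with momentum $k+q$, which gives $-\kappa D_E(k+q)(E-N)$. Closing the loop with $n^a$ yields Eq. (2.10).

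For real diagonal $\lambda^s$, the two real components of $\tilde N_R$ have squared masses $N\pm\lambda^sv_R^2$. Each enters in the same way, with weight $1/2$.

As a check, consider the unitary gauge for $SU(2)_R$. There $W_R$ attaches either to the scalar line or to the external lepton. After contraction with $q^\mu$, the two diagrams give $D_E(k+q)$ times $[(k+q)^2-k^2]D_N(k)$ and $1$, respectively. Their sum is $D_E(k+q)[(k+q)^2+N]D_N(k)$, which agrees with Eq. (2.10).

Finally, the angular average of $1/(p-p')^2$ in four dimensions is $1/\max(p^2,p'^2)$. Integrating Eq. (2.3) over $q$ therefore gives Eq. (2.4), with

$$
J(A,B)=\int_0^\infty\frac{dx\,dy}{(x+A)(y+B)\max(x,y)}=\int_0^\infty dx\,\frac{\log(1+x/B)}{x(x+A)}+(A\leftrightarrow B).\tag{A.5}
$$

The derivative of $\int_0^\infty dt\,\log(1+zt)/[t(1+t)]$ with respect to $z$ is $\log z/(z-1)$, and the integral vanishes at $z=0$. It thus equals $\pi^2/6-{\rm Li}_2(1-z)$.

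### A.3 The properties of $\rho$

For one channel, define

$$
\phi(k)=D_{M^2}(k)D_{m_L^2}(k)D_N(k),\qquad s(k)=\frac{k^2+N}{k^2+E}.
$$

Eqs. (2.9) and (2.10) give

$$
\rho=\frac{\int_q\Pi(q)\int_k\phi(k)\,s(k+q)}{\int_k\phi(k)\,s(k)} .\tag{A.6}
$$

The function $s$ lies strictly between $1$ and $N/E$ when $E\neq N$, and $\Pi$ and $\phi$ are positive. So $\rho/\epsilon$ lies strictly between $N/E$ and $E/N$. Moreover,

$$
\rho-\epsilon=(E-N)\,\frac{\int_q\Pi(q)\int_k\phi(k)\,[D_E(k)-D_E(k+q)]}{\int_k\phi(k)\,s(k)} .\tag{A.7}
$$

Euclidean scalar propagators are positive in position space, and so are their products and convolutions. The $k$ integral in the numerator is therefore the integral of $1-\cos(q\cdot x)$ against a positive weight. Hence $\rho-\epsilon$ has the sign of $E-N$. This proves property 1.

Both integrals in Eq. (A.6) are analytic for $M^2>0$. As $M\to\infty$, the numerator of Eq. (A.7) is $O(1/M^2)$, while the denominator behaves as $\log M^2/M^2$. Thus $\rho\to\epsilon$, although $\rho\ne\epsilon$ at every finite $M$. This proves property 2.

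Replacing $s(k+q)$ by 1 in Eq. (A.6) gives the leading term of Eq. (2.13). The function $\Pi$ is also positive in position space, so $\int_q\Pi(q)D_E(k+q)$ is largest at $k=0$. Using $D_B\le1/B$ in Eq. (2.3), we obtain

$$
|\delta|\le\frac{|E-N|}{\epsilon}\int_q\Pi(q)D_E(q)\le\frac{|E-N|\,J(A,E)}{B\,J(A,B)},\tag{A.8}
$$

which is property 3.
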